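# Deterministic Data-Oblivious Sorting of Outsourced Data with Optimal Time and I/Os

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic, comparison-based, data-oblivious algorithm that sorts $N$ items in $O(N\log N)$ time and $O((N/B)\log_{M/B}(N/B))$ I/Os. Both bounds are optimal. The algorithm is also cache-oblivious. Its only assumption is a tall cache, $M\ge B^{1+\epsilon}$, and some such assumption is necessary for cache-oblivious sorting. Earlier data-oblivious algorithms with this I/O bound were randomized and needed a block or cache size that grows with $N$. The main new technique replaces the random shuffle by a deterministic search through a butterfly network, whose progress is proved by an encoding argument.

## 1 Introduction

A client who keeps her files on a rented server can encrypt them, but the server still sees which addresses she reads and writes. This trace can give away much of what the encryption was meant to hide. Data-oblivious algorithms close this channel, and sorting is their most common subroutine, for instance in oblivious RAM simulation [13]. It is therefore natural to ask whether obliviousness makes sorting more expensive. For randomized algorithms with a large enough cache, it does not. We show that neither randomness nor a large cache is needed.

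**Problem Statement.** Alice stores $N$ items with a server, Bob. She has a cache of $M$ cells, and one I/O transfers a block of $B$ consecutive cells, where $M\ge 2B$. A cell holds one item and a constant number of words of at least $\log N$ bits. Items can only be compared and copied. A comparison, a conditional move, or a standard word operation takes unit time.

A deterministic algorithm is *data-oblivious* if the sequence of addresses it accesses is the same for all inputs of size $N$. We include accesses served by the cache. The algorithm is *cache-oblivious* if it does not refer to $M$ or $B$, and its I/Os are then counted in the ideal-cache model [10]. The cache is *tall* if $M\ge B^{1+\epsilon}$, for a fixed $\epsilon>0$.

Even without obliviousness, comparison sorting takes $\Omega(N\log N)$ time and $\Omega(\mathrm{sort}(N))$ I/Os [1], where
$$\mathrm{sort}(N)=(N/B)\log_{M/B}(N/B)\qquad (N\ge M).$$
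No cache-oblivious comparison sort attains this I/O bound without a tall-cache assumption [7].

**Related Prior Results.** Goodrich [11] gave a randomized data-oblivious sort with $O(\mathrm{sort}(N))$ I/Os. It knows $M$ and $B$, may fail with small probability, and assumes both a tall cache and wide blocks, $B\ge\log^\epsilon(N/B)$. Chan, Guo, Lin, and Shi [8] obtained a randomized comparison-based algorithm that is also cache-oblivious, with extra $\log\log N$ factors in its time.

The closest result to ours is due to Ramachandran and Shi [20], who build on bucket oblivious sort [3]. Their randomized cache-oblivious algorithm uses $O(N\log N)$ time and $O(\mathrm{sort}(N))$ I/Os, provided that the cache is tall and $M=\Omega(\log^{1+\epsilon}N)$. Gu *et al.* [14] study the constant factors of randomized methods.

The known deterministic algorithms fall short of these bounds. The AKS network [2] and Zig-zag Sort [12] take $O(N\log N)$ time, but are not known to be I/O-optimal. Goodrich and Mitzenmacher [13] use $O((N/B)\log^2_{M/B}(N/B))$ I/Os. A cache-oblivious bitonic sort [20] uses $O(N\log^2N)$ time and $O(\mathrm{sort}(N)\log(N/M))$ I/Os.

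Li, Li, and Liu [17] recently beat the comparison bound for integer keys by coding their bits. For tall caches their bound equals the comparison bound. Our optimality claims concern comparison sorting.

**Our Results.** We sort deterministically, data-obliviously, and cache-obliviously, in $O(N\log N)$ time and $O(\mathrm{sort}(N))$ I/Os, for every tall cache (Theorem 13). Compared with [11], this removes the randomness, the failure probability, the wide blocks, and the knowledge of $M$ and $B$. Compared with [20], it removes the randomness and the lower bound on $M$. Unlike [20], we do not bound the parallel time.

As in [20], items travel through a butterfly that is evaluated recursively. Without a random shuffle, the input can overload any fixed routing rule, and we turn such overloads into progress. An item that meets many others at the same node of a search tree descends the tree. An item that meets few is routed by hashing, so its route has a short description. All items end in different positions, so few routes have short descriptions, and most items must have descended far. A second argument reduces the choice of pivots to this search.

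We also note that, when $M$ and $B$ are known, the optimal I/O bound for all $M\ge2B$ follows non-uniformly from two classical results (Theorem 14).

## 2 Scans, Sweeps, and Plans

Logarithms are base 2. We pad the input with $+\infty$ to a power of two and break ties by initial position. In every routine below, addresses and loop bounds depend only on sizes, and data-dependent choices are made by conditional moves. Hence every routine is data-oblivious.

**Counting I/Os.** A *pass* over $n$ cells is $\lceil n/B\rceil$ I/Os. Let $\sigma(n)=1+\log n/\log M$. A routine on $n$ cells is *efficient* if it is cache-oblivious and uses $O(n)$ space, $O(n\log n)$ time, and $O(\sigma(n))$ passes, for every tall cache. For $N\ge M$ we have $\sigma(N)\le 2\log_{M/B}(N/B)$, so our goal is an efficient sorter.

We may assume that $M/B$ exceeds any given constant. Otherwise tallness makes $M$ and $B$ constants, and the I/O bound follows from the time bound.

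Workspace is kept on a stack. A call on at most a suitable constant fraction of $M$ cells therefore *fits*, meaning that it runs in the cache once loaded. Consecutive fitting calls on consecutive subarrays cost $O(1)$ passes in total. Likewise, $s$ scans of arrays of total length $m$ cost $O(1+sm/B)$ I/Os.

Bitonic sort [4] sorts $m$ cells with $O(\log^2m)$ scans. A *fetch* takes an array and a list of indices, of total length $m$, and returns the indexed entries. It also needs $O(\log^2m)$ scans: sort the requests together with the entries, copy each entry to the requests following it, and sort back.

**Halving Recursions.** In a *halving recursion*, a call of *scale* $\ell$ views its $2^\ell$ units as a matrix, with $2^{\lceil\ell/2\rceil}$ units per column and $2^{\lfloor\ell/2\rfloor}$ per row. It recurses on each column, transposes the matrix, and recurses on each row. The calls at depth $i$ have scale at most $\lceil\ell/2^i\rceil$, and their total size is at most $2^i$ times the input size. Summing over depths gives the following fact.

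> **(∗)** The calls of scale at least $s$, together with their children, have total size $O(1+\ell/s)$ times the input size.

A *sweep* goes through the address bits in increasing or decreasing order. For each bit, it applies a constant-time gate to every pair of cells whose addresses differ only in that bit. The next two lemmas adapt standard facts [10] and are proved in the appendix.

**Lemma 1.** *Any permutation of the address bits of an array of $m$ cells, and in particular a transposition, takes $O(m)$ time and $O(1)$ passes.*

**Lemma 2.** *Sweeps are efficient. Hence so are merging two sorted arrays of equal length and running a Beneš network with given switch settings.*

**Plans.** A *plan of scale $\ell$* is a computation that touches no items and runs in time $2^{O(\log^4\ell)}$ on a priority CRCW PRAM with $2^\ell\,\mathrm{poly}(\ell)$ processors and memory words. A PRAM step can be simulated by a constant number of fetches, bitonic sorts, and scans. Thus a plan costs $2^{O(\log^4\ell)}$ scans of $2^\ell\,\mathrm{poly}(\ell)$ cells.

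A plan can sort $2^\ell$ records of words and take prefix sums over them. It can also set the switches of a Beneš network [6] to realize a given permutation of $2^\ell$ positions, which takes polylogarithmic parallel time [16].

Until the end of Section 5 we work in either of two settings, where $n$ is the input size.

- **(A)** We are given an efficient sorter for all sizes up to $f(n)=2^{4\lceil(\log\log n)^5\rceil}$.
- **(B)** Plans cost nothing.

## 3 Short Names from Dispersers

We will replace long identifiers by short ones, so that a short one can usually be recovered from the long one and a few extra bits. This use of matchings in expanding graphs follows the work on Muchnik's theorem [18, 19].

We need the extractors of Raz, Reingold, and Vadhan [21]. For all $k\le r$ and $\delta>0$, they give a polynomial-time function of an $r$-bit string and a seed of $O(\log^3r\,\log(1/\delta))$ bits, with at least $k-2\log(1/\delta)-O(1)$ output bits. If the string is uniform on a set of size at least $2^k$ and the seed is uniform, then the output is within statistical distance $\delta$ of uniform.

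Fix a large absolute constant $c$, and let $0\le a\le\ell$. Take $r=c\ell$, $k=a-\lceil2\log\ell\rceil$, and $\delta=1/(2\ell^2)$. Adjust the output to exactly $a$ bits by truncating it or appending $O(\log\ell)$ further seed bits. If $a=O(\log\ell)$, output seed bits only. We obtain
$$E_{\ell,a}:\{0,1\}^{c\ell}\times\{0,1\}^{d}\to\{0,1\}^a,\qquad d=O(\log^4\ell).$$
Whenever $|S|\ge2^a/\ell^2$, the image of $S\times\{0,1\}^d$ misses fewer than $2^a/\ell^2$ strings.

**Lemma 3.** *Given at most $2^a$ distinct strings of $c\ell$ bits, a plan of scale $\ell$ can map them injectively into $\{0,1\}^a$ so that every string $x$, with fewer than $2^a/\ell^2$ exceptions, is mapped to $E_{\ell,a}(x,s)$ for some seed $s$.*

**Proof:** Try the seeds in turn. For seed $s$, each unmatched $x$ proposes to $E_{\ell,a}(x,s)$, and each free target accepts one proposal. The resulting matching is maximal, and at least as many targets are free as strings are unmatched. If $2^a/\ell^2$ or more strings were unmatched, their image would contain a free target, contradicting maximality. Assign the unmatched strings to free targets using prefix sums. ∎

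## 4 Data-Oblivious Grouping

A sorted list $T$ of pivots $t_1\le t_2\le\cdots$ divides the keys into *gaps* $(t_i,t_{i+1}]$, including two unbounded ones. To *group* an array by $T$ is to label each item with the index of its gap and arrange the items in order of their labels. We first describe a procedure, the *descent*, that labels half of the items.

**Tokens.** Let $n=2^L$ be larger than a suitable constant, and let $|T|\le n^{1/10}$. In setting (A), put $b=\lceil\log^5L\rceil$ and $z=4^b$. In setting (B), let $b$ be a large constant and put $z=1$. Cut the array into $2^\lambda$ *tokens* of $z$ consecutive items, where $\lambda=L-\log z\ge0.9L$. Let $D=\lfloor\lambda/8\rfloor$, so that $|T|<2^D$.

Consider an infinite binary tree whose top $D$ levels form a search tree for $T$, padded with $+\infty$. All lower nodes hold $+\infty$. A search goes left when its key is at most the pivot, and its first $D$ steps determine the gap.

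Each token has a current node, initially the root, and is *clean* or *spoiled*, initially clean. We maintain that the search path of every item in a clean token passes through the token's node.

**Classes and Tables.** The descent is a halving recursion on tokens. A call of scale $\ell$ receives $2^\ell$ tokens, partitioned into *classes*, with three properties.

1. The tokens of a class have the same node. Each class has its own *name*, a string of at most $\ell$ bits.
2. Each class has either one token or at least $2^{\sqrt\ell}$ tokens.
3. The call has a *table* that holds, for each class of size $m$, the pivots in the top $\lfloor\frac12\log m\rfloor$ levels of the subtree at that class's node.

A singleton needs no pivots, and any other class needs fewer than $\sqrt m\le m2^{-\sqrt\ell/2}$. So the table can be given the fixed size $\lfloor2^{\ell-\sqrt\ell/2}\rfloor$. The top call has one class, named by the empty string, and its table is fetched from $T$.

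**The Recursive Case.** If $\ell\ge2b$, the call performs a round of column subcalls, a transposition, and a round of row subcalls. Before each round, it gives every token a *long name*. This consists of the token's name in the present call and the path it has descended since entering that call. Each subcall, of scale $\ell'$, is then prepared as follows.

- **R1.** If a long name is shared by fewer than $2^{\sqrt{\ell'}}$ tokens of the subcall, append distinct serial numbers of $\lceil\sqrt{\ell'}\rceil$ bits to those long names. Encode the results injectively, in a fixed way, in $c\ell'$ bits. Tokens with equal results form a class of the subcall.
- **R2.** For each $j$, there are at most $2^{\ell'-j}$ classes with size in $[2^j,2^{j+1})$. Name them by Lemma 3, with $a=\ell'-j$. Different values of $j$ give names of different lengths.
- **R3.** Fill the subcall's table from the present table. One fetch serves all subcalls of the round.

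A token's *header* stores its node, its spoiled bit, and its name and path in each enclosing call. The scales decrease geometrically, so this takes $O(1)$ words. The tokens of a class enter a call with equal headers, apart from the spoiled bit.

**The Base Case.** If $b\le\ell<2b$, the call performs three steps.

- **B1.** Sort the $2^\ell z$ items by class name, then by spoiled bit, then by key, and cut them into tokens again. Every header occurs on a multiple of $z$ items. We can therefore match the new tokens one-to-one with old tokens having the same header, and we identify matched tokens.
- **B2.** A token in a class of size $m$ descends $\Delta=\lfloor\frac12\log m\rfloor$ levels, following the search for its first item. It becomes spoiled if the search for its last item would take a different path. This uses one fetch per level.
- **B3.** Number the tokens within each class, using $2\Delta+2$ bits. Apply Lemma 3, with $a=\ell$, to the $2^\ell$ pairs (name, number). Move each token to the position given by its image, by sorting the items on their destinations.

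The sorts in B1 and B3 use the given sorter in setting (A) and have constant size in setting (B). Search paths are monotone in the key, so B2 maintains the invariant for clean tokens. Steps R1 and R2, the fetch indices, and the destinations are computed by plans.

**Analysis of the Descent.** We first check that the tables are large enough. The same lemma shows that long names have $O(\ell')$ bits.

**Lemma 4.** *A token that enters a call in a class of size $m$ descends at most $\frac12\log m$ levels during that call. Every pivot requested in R3 is present.*

**Proof:** We use induction on the scale. The base case is immediate from B2.

Let the token's class be $C$, with $|C|=m$. Its class in the column subcall is a subset of $C$ at the same node, so the required pivots are present. Suppose it descends $d_1$ levels there and then enters its row subcall in a class $C'$.

All members of $C'$ have the same long name. So they all belong to $C$, and they all descended $d_1$ levels. By induction, each came from a column containing at least $4^{d_1}$ members of $C$. These columns are distinct, because a row has one token from each column. Hence $m\ge4^{d_1}|C'|$, that is,
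$$d_1+\tfrac12\log|C'|\le\tfrac12\log m.$$
The pivots needed by $C'$ are therefore in the present table. Induction applied to the row subcall bounds the total descent. ∎

The next lemma is the key step. The hints in it appear only in the analysis.

**Lemma 5.** *There is a rule, depending only on $\ell$ and $b$, that computes a token's final position in a call of scale $\ell$ from its name, the path $p$ it descends in that call, and a hint. The hint has $2|p|+x$ bits, where $x\ge0$ has average $O(\ell/\sqrt b)$ over the tokens of the call.*

**Proof:** In a base call, the hint begins with the token's number from B3, which has $2|p|+2$ bits. Next comes a flag, followed by the seed from Lemma 3 or, for an exception, by the position itself. The average of $x$ is $O(\log^4\ell)=O(\sqrt\ell)$.

Now consider the preparation of a subcall of scale $\ell'$. A token's new name is determined by its long name and a *naming hint* with three parts:

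- a flag, and the serial number if R1 appended one;
- the value $j$ from R2;
- a flag, and then the seed or, for an exceptional class, the name itself.

The exceptional classes contain at most
$$\sum_{j=0}^{\ell'}2^{j+1}\cdot\frac{2^{\ell'-j}}{\ell'^2}=O(2^{\ell'}/\ell')$$
tokens. The naming hint therefore has average length $O(\sqrt{\ell'})$.

In a recursive call, write $p=p_1p_2$ for the paths descended in the two rounds. The hint consists of $|p_1|$ in $\lceil\log\ell\rceil$ bits, followed, for each round, by the naming hint and the subcall's hint. The length of each field is determined by $p$ and the earlier fields.

The rule first computes the token's name in its column subcall, and from it the token's final position in that column. This position is the index of its row. The rule then computes the token's name in the row subcall and its final position in that row. Note that it never needs to know which column the token started in.

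The subcalls of a round partition the tokens. Hence the largest possible average $x(\ell)$ satisfies
$$x(\ell)\le x(\lceil\ell/2\rceil)+x(\lfloor\ell/2\rfloor)+O(\sqrt\ell),$$
with $x(\ell)=O(\sqrt\ell)$ for $b\le\ell<2b$. The $O(\ell/b)$ base terms dominate, which gives $x(\ell)=O(\ell/\sqrt b)$. ∎

**Lemma 6.** *After the descent, at least half of the tokens are clean and at depth at least $D$.*

**Proof:** Apply Lemma 5 to the top call, where all tokens have the same name. Since $b$ exceeds a suitable constant, the average of $x$ is at most $\lambda/16$. So at most $1/8$ of the tokens have $x>\lambda/2$.

Different tokens end in different positions, so they have different pairs ($p$, hint). The number of such pairs with $|p|<D$ and $x\le\lambda/2$ is less than
$$2^D\cdot2^{2D+\lambda/2}\le2^{7\lambda/8}\le2^\lambda/8.$$
Thus at least $3/4$ of the tokens reach depth $D$.

If $z=1$, no token is ever spoiled. Otherwise, consider a class of size $m>1$ in a base call. After B1, its clean items are sorted, and they follow at most $2^\Delta\le\sqrt m$ different paths. So B2 spoils fewer than $\sqrt m\le m2^{-\sqrt b/2}$ of its tokens. A singleton does not descend and is not spoiled. Each token passes through at most $\lambda/b$ base calls, so the spoiled fraction is at most $L2^{-\sqrt b/2}\le1/4$. ∎

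**Lemma 7.** *The descent is efficient in both settings.*

**Proof:** Consider a call of scale $\ell$, on $m=2^\ell z$ cells. Its transposition and header updates take $O(m)$ time and $O(1)$ passes. So does R3, which makes $O(\ell^2)$ scans of $2^{\ell-\Omega(\sqrt\ell)}$ cells.

In setting (A), the call's plans and step B2 make $2^{O(\log^4L)}$ scans of $2^\ell\,\mathrm{poly}(L)$ cells. This is within the same bounds, and within $O(m)$ space, because $z\ge2^{\log^5L}$. In setting (B), plans are free and B2 has constant size.

The two sorts of a base call involve at most $2^{4b}$ cells. They take $O(mb)$ time and $O(1+b/\log M)$ passes. By (∗), all calls together have size $O(nL/b)$, so the total time is $O(nL)$.

A call of scale $\ell$ has at most $2^{3\ell}$ cells. If it does not fit, then $\ell=\Omega(\log M)$. By (∗), the calls that do not fit and their children have total size $O(n\sigma(n))$. This pays for everything except the sorts in base calls that do not fit. If there are such calls, then $b=\Omega(\log M)$, and these sorts cost $O((L/b)(b/\log M))=O(\sigma(n))$ passes. ∎

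**From the Descent to Grouping.** Suppose that $|T|\le n^{1/12}$, and run the descent. A clean token at depth at least $D$ knows the gap of all its items. A plan orders these tokens by gap, places the other tokens after them, and sets the switches of a Beneš network for this permutation. Each switch acts on all $z$ cells of a token. By Lemmas 2 and 6, running the network is efficient and leaves the first half of the array grouped.

We group the second half recursively and merge the two halves by label. The recursion stops when at most $n/L^2$ items remain. We then sort these items together with the pivots by bitonic sort, label them in a scan, and remove the pivots by another bitonic sort. This last step costs $O(n)$ time and $O(1)$ passes.

Every descent is applied to more than $n/L^2$ items, so its condition on $|T|$ holds for large $n$. The sizes decrease geometrically, and we arrive at the following.

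**Theorem 8.** *In either setting, an array of $n$ items can be grouped efficiently by any sorted list of at most $n^{1/12}$ pivots.*

## 5 Data-Oblivious Sorting

To sort $n=2^L$ items, we look for pivots that leave only small gaps. We may assume that $n$ exceeds a suitable constant, since smaller inputs are handled by a fixed sorting network. Let
$$q=2^{\lceil2\log L\rceil},\qquad G=2^{\lfloor L/30\rfloor},\qquad W=qn/G.$$

**Finding Pivots.** Divide the input into $G$ *chunks* of equal size, and start with $T$ empty. Process the chunks one after another, treating a chunk $C$ as follows.

1. Group $C$ by the current list $T$.
2. Cut $C$ into *strips* of $q^2$ consecutive items and sort each strip.
3. Form a sample $S$ from every $q$th item of each strip, as in regular sampling [22], and sort $S$.
4. Add every $(|S|/G)$th item of $S$ to $T$, and sort $T$.

All these sorts are bitonic. The list never has more than $G^2\le(n/G)^{1/12}$ pivots, so Theorem 8 applies. Call a gap of the resulting list *big* if it contains more than $W$ input items.

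**Lemma 9.** *The big gaps contain at most $4n/q$ items in total.*

**Proof:** There are fewer than $n/W=G/q$ big gaps. At any time, partition them according to which gap of the current list contains them. This partition is only ever refined, so fewer than $G/q$ chunks change it. Those chunks contain at most $n/q$ items.

Let $C$ be any other chunk. Let $J$ be a gap of the list just before $C$ is processed, and suppose that $J$ contains a big gap. Since $C$ does not change the partition, all big gaps inside $J$ lie in one gap $J'\subseteq J$ of the updated list.

By step 4, $J'$ contains at most $|S|/G=|C|/(qG)$ sample items. A strip with $s$ sample items in $J'$ has fewer than $q(s+1)$ items in $J'$. Because $C$ was grouped, at most $|C\cap J|/q^2+2$ strips meet $J$. Hence
$$|C\cap J'|\le\frac{|C|}{G}+\frac{|C\cap J|}{q}+2q.$$
Summing over the fewer than $G/q$ choices of $J$ shows that at most $2|C|/q+2G\le3|C|/q$ items of $C$ lie in big gaps. Adding the contributions of all chunks proves the lemma. ∎

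**Splitting the Big Gaps.** Group the whole array by $T$, and flag the items in big gaps with a forward and a backward scan. Move the flagged items to the end. This is a grouping by a single pivot, with the flag as the leading part of the key.

By Lemma 9, the last $4n/q$ cells now contain all flagged items. Sort these cells by bitonic sort and add every $W$th of their items to $T$. This adds at most $G$ pivots. Every gap now contains at most $W$ items, and we still have $|T|\le n^{1/12}$.

**Finishing the Sort.** Group the array by the new list. Cut it into segments of length $W$ and sort each segment recursively. Merge segments $1$ and $2$, segments $3$ and $4$, and so on. Then merge segments $2$ and $3$, segments $4$ and $5$, and so on.

Sorting a contiguous range of a grouped array moves items only within their gaps, and it leaves a sorted gap unchanged. Each gap lies within two consecutive segments, so it is sorted by one of the merges. Hence the array ends up sorted.

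**Lemma 10.** *In either setting, this sorting algorithm is efficient.*

**Proof:** The groupings and merges are efficient by Theorem 8 and Lemma 2. The bitonic sorts of the samples, the pivot lists, and the last $4n/q$ cells involve $O(n/q)$ cells in all. As $q\ge L^2$, they take $O(n)$ time and $O(1)$ passes.

Sorting the strips takes $O(n\log^2L)$ time. It takes $O(1)$ passes if a strip fits. Otherwise $\log M=O(\log L)$, and it takes $O(\log^2L)=O(\sigma(n))$ passes.

The recursive calls are on disjoint segments of size $W\le n^{39/40}$. So the logarithm of the problem size decreases geometrically, and the total time is $O(nL)$. A level of the recursion whose problems have size $n'$ and do not fit costs $O(\log n'/\log M)$ passes. These costs sum to $O(L/\log M)$. The first level that fits costs $O(1)$ passes, including all its descendants. ∎

**Removing the Two Settings.** For very small inputs, all plans can be computed in advance and stored in one word. Let $N$ be the size of the original input, which we may assume is large.

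**Lemma 11.** *After a precomputation that depends only on $N$ and takes $\mathrm{polylog}(N)$ time and space, there is an efficient sorter for all sizes $n\le\sqrt{\log\log N}$.*

**Proof:** Take the algorithm of setting (B). Keep only its key comparisons, its item moves, and the input-independent instructions that generate their addresses. Plans touch no items, so by Lemma 10 the remaining operations satisfy the bounds for an efficient routine. We must still supply the bit that controls each conditional move.

That bit is a function of $n$, the step number, and the outcomes of the earlier key comparisons. These data form an index of $O(n\log n)=o(\log\log N)$ bits, which we maintain in one word. There are fewer than $\log N$ possible indices, so a single word can hold the control bits for all of them. A shift and a mask extract the required bit, with no data-dependent memory access.

To build this word, run the full algorithm, including its plans, on all $n!$ input orders for each $n$. This takes $\mathrm{polylog}(N)$ time and space. ∎

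**Lemma 12.** *Given an efficient sorter for all sizes up to $f(n)$, there is an efficient sorter for all sizes up to $n$.*

**Proof:** This is Lemma 10 in setting (A), since $f$ is nondecreasing. ∎

Each use of Lemma 12 loses a constant factor and adds a constant number of words to each cell. Three uses suffice, because
$$\log f(f(f(N)))=O\big((\log\log\log\log N)^5\big)=o(\log\log\log N),$$
and so Lemma 11 covers all sizes up to $f(f(f(N)))$.

The precomputation costs $O(1)$ passes over the input. Indeed, either the whole computation fits, or tallness gives $N/B=N^{\Omega(1)}$. This completes the proof of our main result.

**Theorem 13.** *For every fixed $\epsilon>0$, there is a deterministic, comparison-based, data-oblivious, and cache-oblivious algorithm that sorts $N$ items in $O(N\log N)$ time and $O(N)$ space. Whenever $B^{1+\epsilon}\le M\le N$, it uses*
$$O\big((N/B)\log_{M/B}(N/B)\big)$$
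*I/Os.*

**Caches That Are Not Tall.** Without a tall cache, an optimal algorithm must know the parameters [7]. In that case two known results suffice.

First, for all $n\ge k\ge2$, there is a sorting network on $n$ wires, of depth $O(\log_kn)$, whose gates each sort at most $k$ wires. This is due to Ajtai, Komlós, and Szemerédi, as worked out by Chvátal [9]. For bounded $k$ it is [2].

Second, a comparator sorting network remains correct when each wire carries a sorted block of $B$ items and each comparator merges two blocks and splits the result into its lower and upper halves [5; 15, Exercise 5.3.4–38].

**Theorem 14.** *For all $2B\le M\le N$, there is a deterministic data-oblivious sorting program, depending on $N$, $M$, and $B$, that uses $O((N/B)\log_{M/B}(N/B))$ I/Os. Here the wiring of the network is counted as part of the program.*

**Proof:** Take $n=\lceil N/B\rceil$ and $k=\lfloor M/B\rfloor$, and sort each block. For each gate of the network, read its blocks, sort their items in the cache, and write them back in order. Each layer costs $O(n)$ I/Os.

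For correctness, replace every gate by a comparator network that sorts its wires. By the second result, the expanded network sorts the items when run on blocks. By the same result, each inserted subnetwork sorts the items in its own blocks, which is what our program does. ∎

## 6 Conclusion

Comparison sorting can be made data-oblivious with only a constant-factor loss in time and I/Os, deterministically and for all tall caches at once. The constants in our construction are very large, and a practical version would be useful.

Our algorithm moves items according to computed control bits, so it is not a sorting network. We do not know whether compare-exchange operations alone can achieve Theorem 13. Our search for pivots is sequential, and it also remains open to achieve the same bounds deterministically in polylogarithmic parallel time.

## Appendix: Transpositions and Sweeps

**Proof of Lemma 1:** Every permutation is a product of two involutions, so consider a set of disjoint swaps of address bits. Order the swaps by their lower bit position and deal them cyclically into $r=\lceil2/\epsilon\rceil$ groups. We perform the groups one at a time.

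For one group, go through the bit positions $0,1,2,\dots$. List each position not yet listed, followed at once by its partner, if it has one. Enumerate the addresses with a binary counter whose $i$th least significant bit controls the $i$th listed position. Copy each cell to its new address in a second array. Updating both addresses takes constant amortized time.

Let $\beta=\lceil\log B\rceil$. We may assume that the array does not fit, so addresses have more than $\beta$ bits. The positions below $\beta$ and their partners form a prefix $P$ of the list, and $P$ is closed under the swaps. By the choice of groups, $|P|\le\beta+\lceil\beta/r\rceil$.

While the address bits outside $P$ stay fixed, the source and the destination each range over
$$2^{|P|-\beta}\le4B^{\epsilon/2}$$
runs of $2^\beta$ consecutive cells. Each run meets at most three blocks. Since $M/B$ is at least $B^\epsilon$ and at least a large constant, all these blocks stay in the cache together. The copying therefore costs $O(1/B)$ I/Os per cell. There are at most $2r=O(1)$ groups in all. ∎

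**Proof of Lemma 2:** An increasing sweep is a halving recursion. The column subcalls handle the lower address bits, the row subcalls handle the upper ones, and a second transposition restores the layout. A decreasing sweep performs the two rounds in the opposite order.

Apart from its subcalls, each call takes linear time and $O(1)$ passes, by Lemma 1. A call that does not fit has scale $\Omega(\log M)$. Applying (∗) with $s=1$ gives $O(n\log n)$ time, and applying it with $s=\Omega(\log M)$ gives $O(\sigma(n))$ passes.

A bitonic merge is a reversal of one array followed by one sweep [4]. A Beneš network is two sweeps. Each position stores its $O(\log n)$ switch settings in words that the transpositions move and the switches leave in place. ∎
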